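\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bPsi}{\mathbf{\Psi}}

\begin{document}

\title{The extinction moment of decomposable branching processes with finite means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the extinction moment of a Galton--Watson process with $N$ types of
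particles which dies out with probability one. Assuming only that the mean
matrix is finite, we prove that $\PP(T=n)\sim\gamma\,\PP(T>n)/n$ if and only if
$\PP(T>n)$ varies regularly with index $-\gamma$ (in the periodic case the
left-hand side is averaged over a period). For infinite means this is false.

The proof rests on estimates for $\PP(T=n)$ and its increments which require no
regular variation. We also find the asymptotics of $\PP(T=n)$ for an arbitrary
structure of classes and possibly infinite variances, and prove two limit
theorems for the process conditioned on $T=n$.
\end{abstract}

\section{Introduction}

Let $\bZ(n)=(Z_1(n),\dots,Z_N(n))$, $n=0,1,\dots$, be a Galton--Watson process
with $N$ types of particles and let $T=\min\{n:\bZ(n)=\mathbf 0\}$. We write
$\PP_i$ and $\EE_i$ if the process starts from one particle of type $i$, and put
\begin{equation*}
Q_i(n)=\PP_i(T>n),\qquad p_i(n)=\PP_i(T=n).
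\end{equation*}
Our purpose is to describe $p_i(n)$ for large $n$ with no restriction on the
structure of the process and no moments beyond the first.

Critical processes with one type are treated in \cite{KNS}, \cite{Sl68},
\cite{Sl72}, and indecomposable ones in \cite{JS}, \cite{V77}, \cite{GH1},
\cite{GH2}; these papers cover both finite and infinite variance. For
decomposable processes with finite second moments, $Q_i(n)$ and the limit laws
given $T>n$ were studied in \cite{Og}, \cite{FN}, \cite{FN2}, \cite{Su}. For two
types and possibly infinite variance this was done in \cite{Z}, \cite{VS} (see
also \cite{SV}).

The local probabilities of a decomposable process are harder to handle, since the
monotonicity argument available for one type does not apply. Vatutin and
Dyakonova \cite[Theorem 1]{VD} proved that
\begin{equation}
p_i(n)\sim\gamma_i c_i\,n^{-1-\gamma_i},\qquad \gamma_i=2^{-(N-i)},
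\label{VDloc}
\end{equation}
with explicit $c_i>0$, under their Hypothesis A: the mean matrix satisfies
\begin{equation}
m_{i,j}=0\ \ (j<i),\qquad m_{i,i}=1,\qquad m_{i,i+1}>0,  \label{chain}
\end{equation}
all second moments are finite, and the number of children of the parent's own
type has positive variance. Limit theorems given $T=n$ were obtained under the
same hypothesis in \cite{VD} and \cite{VD2}. We know of no local theorem for
decomposable critical processes under weaker assumptions.

Let $\eta_{i,j}$ be the number of type $j$ children of a type $i$ particle, and let
\begin{equation*}
h_i(\mathbf s)=\EE\big[s_1^{\eta_{i,1}}\cdots s_N^{\eta_{i,N}}\big],\qquad
m_{i,j}=\EE\eta_{i,j},\qquad \mathbf h=(h_i),\qquad \bM=(m_{i,j}).
\end{equation*}
\textbf{Hypothesis B} is the assumption that $m_{i,j}<\infty$ and
$\PP_i(T<\infty)=1$ for all $i,j$. Its second part entails no loss of generality.
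If $q_i=\PP_i(T<\infty)$, then the process conditioned on extinction has the
types $\{i:q_i>0\}$ and the generating functions $h_i(q_1s_1,\dots,q_Ns_N)/q_i$,
and it meets Hypothesis B whenever $\bM$ is finite.

A type $j$ is \emph{accessible} from $i$ if $(\bM^s)_{i,j}>0$ for some $s\ge0$.
Mutually accessible types form a \emph{class}. Under Hypothesis B the block
$\bM_{KK}$ of each class $K$ has spectral radius at most one (see
\cite[Ch.~II]{Ha}), and $K$ is \emph{critical} if the radius equals one. The
\emph{rank} $r_i$ is the largest number of critical classes met by a path that
starts at $i$ in the graph of $\bM$. It has a common value $r_K$ on each class
$K$. Let $d$ be the least common multiple of the periods of the critical classes
($d=1$ if there are none), and set
\begin{equation*}
\bar p_i(n)=d^{-1}\,\PP_i(n\le T<n+d).
\end{equation*}
Thus $\bar p_i(n)=\PP_i(T=n)$ if the critical classes are aperiodic, and in
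particular under (\ref{chain}).

Our main result says that the local theorem holds whenever the integral one does.

\begin{theorem}
\label{T_main}Let Hypothesis B hold. Fix a type $i$ with $Q_i(n)>0$ for all $n$,
and $\gamma\in[0,\infty)$. Then
\begin{equation}
\lim_{n\to\infty}\frac{n\,\bar p_i(n)}{Q_i(n)}=\gamma  \label{loc}
\end{equation}
if and only if $Q_i(n)$ varies regularly with index $-\gamma$. In this case
$r_i\ge1$, $\gamma\ge2^{1-r_i}$ and $\bar p_i(n+1)/\bar p_i(n)=1+O(1/n)$.
\end{theorem}

Nothing is assumed here about the survival probabilities of the other types.
Examples in Section \ref{S_ex} show that neither the finiteness of the means nor
the averaging over a period can be dropped. Theorem \ref{T_main} follows from
estimates that hold for every process meeting Hypothesis B.

\begin{theorem}
\label{T_est}Let Hypothesis B hold and $r_i\ge1$. There is a constant $C$ such
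that, for all $1\le k\le n$,
\begin{equation}
p_i(n)\le C\mu_i Q_i(n),\qquad |p_i(n)-p_i(n+d)|\le C\mu_i^2Q_i(n),
\label{upper}
\end{equation}
where
\begin{equation*}
\mu_i=\mu_i(n,k)=\frac1k\Big(2+\log\frac{Q_i(n-k)}{Q_i(n)}\Big).
\end{equation*}
Moreover,
\begin{equation}
\liminf_{n\to\infty}\frac{n\,\bar p_i(n)}{Q_i(n)}\ge2^{1-r_i}.  \label{lower}
\end{equation}
\end{theorem}

For instance, the condition $Q_i(n)=O(Q_i(2n))$ alone implies that $\bar p_i(n)$
has the exact order $Q_i(n)/n$ and that $\bar p_i(n+1)/\bar p_i(n)=1+O(1/n)$.

We now express the asymptotics in terms of the offspring laws. For a critical
class $K$ let the column $\bu^K$ and the row $\bv^K$ be positive right and left
invariant vectors of $\bM_{KK}$, with $\bv^K\bu^K=1$, extended by zeros outside
$K$. For small $x>0$ put
\begin{equation*}
\psi_K(x)=x-\bv^K\big(\mathbf 1-\mathbf h(\mathbf 1-x\bu^K)\big),\qquad
x_K(n)=\sum_{j\in K}v_j^KQ_j(n).
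\end{equation*}
Let $S$ be the union of the noncritical classes. Define $\bw^K$ to be
$(\bI-\bM_{SS})^{-1}\bM_{SK}\bu^K$ on $S$ and $\bu^K$ outside $S$. For critical
classes $K,L$ put
\begin{equation*}
\kappa_{K,L}=\bv^K\bM\bw^L\quad(L\ne K),\qquad \kappa_{K,K}=0.
\end{equation*}
Note that $\kappa_{K,L}>0$ implies $r_L<r_K$. Under (\ref{chain}) the classes are
single types, and we may take $\psi_i(x)=\EE(1-x)^{\eta_{i,i}}-1+x$,
$x_i(n)=Q_i(n)$ and $\kappa_{i,j}=m_{i,j}$ for $i\ne j$. We agree that
$1/0=\infty$, $1/\infty=0$ and $\min\emptyset=\infty$.

\begin{theorem}
\label{T_reg}Let Hypothesis B hold.

(a) Suppose that, for each critical class $K$, the function $\psi_K$ varies
regularly at zero with index $1+\alpha_K$, $\alpha_K\in[0,1]$. Define recursively
\begin{equation*}
\beta_K=\min\{\gamma_L:\kappa_{K,L}>0\},\qquad
\gamma_K=\min\Big\{\frac1{\alpha_K},\frac{\beta_K}{1+\alpha_K}\Big\}\in(0,\infty].
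\end{equation*}
Then, for every type $i$ with $r_i\ge1$,
\begin{equation*}
\lim_{n\to\infty}\frac{n\,\bar p_i(n)}{Q_i(n)}=\gamma_i:=\min\{\gamma_K:w_i^K>0\},
\qquad Q_i(n)\sim\sum_Kw_i^Kx_K(n).
\end{equation*}
If $\gamma_K=\infty$, then $x_K(n)$ decays faster than any power of $n$. If
$\gamma_K<\infty$, then $x_K(n)$ is determined up to asymptotic equivalence by
\begin{equation}
\psi_K(x_K(n))\sim\frac{\gamma_K\,x_K(n)}{n}+\sum_L\kappa_{K,L}\,x_L(n).
\label{equation}
\end{equation}

(b) Conversely, if $n\bar p_i(n)/Q_i(n)$ has a finite limit for every $i$ with
$r_i\ge1$, then all the functions $\psi_K$ vary regularly, and $\alpha_K>0$
whenever $r_K=1$.
\end{theorem}

For two types, (\ref{equation}) combines the three regimes of the survival
probability found in \cite{Z} and \cite{VS}. Part (b) is a decomposable
counterpart of the necessity results in \cite{Sl72} and \cite{GH2}.

The limit $b_K=\lim_{x\downarrow0}\psi_K(x)/x^2\in(0,\infty]$ always exists. Put
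$c_K=1/b_K$ if $r_K=1$, and
\begin{equation*}
c_K=\Big(\frac1{b_K}\sum_{L:\,r_L=r_K-1}\kappa_{K,L}\,c_L\Big)^{1/2}
\quad\text{if }r_K\ge2.
\end{equation*}

\begin{corollary}
\label{C_var}If Hypothesis B holds, $r_i\ge1$ and $\gamma=2^{1-r_i}$, then
\begin{equation*}
\lim_{n\to\infty}n^{1+\gamma}\,\bar p_i(n)=\gamma\sum_{K:\,r_K=r_i}w_i^Kc_K.
\end{equation*}
\end{corollary}

The limit is positive if all $b_K$ are finite, so the constant in (\ref{lower})
is optimal. Under (\ref{chain}) we have $b_j=\frac12\mathrm{Var}\,\eta_{j,j}$.
Hence (\ref{VDloc}) holds with $c_i>0$ if and only if
$\eta_{i,i},\dots,\eta_{N,N}$ have finite variances. The other second moments
play no role.

We turn to the process conditioned on its extinction moment. Let $\mathcal F_m$
be the $\sigma$-algebra generated by the family tree up to generation $m$.

\begin{theorem}
\label{T_tv}Let Hypothesis B hold with $d=1$, let $Q_j(n)$ vary regularly for
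every $j$ with $r_j\ge1$, and let $r_i\ge1$. There is a constant $C$ such that,
for all large $n$, all $n'\ge n$ and $0\le m\le n-C\log n$,
\begin{equation*}
\sup_{B\in\mathcal F_m}\big|\PP_i(B\,|\,T=n)-\PP_i(B\,|\,T=n')\big|
\le C\,\frac{n'-n}{n-m}.
\end{equation*}
\end{theorem}

Thus, for arbitrary functionals of the first $m$ generations, the condition $T=n$
may be replaced by the condition that $T$ lies in an interval of length $o(n-m)$
starting at $n$. Here is one application.

\begin{theorem}
\label{T_cond}Assume (\ref{chain}) and the conditions of Theorem \ref{T_reg}(a)
with all $\alpha_i>0$. Let $j$ be the smallest index for which
$\gamma_j=1/\alpha_j$, and suppose that $j=N$ or $\gamma_{j+1}>1+\gamma_j$. If
$m\sim tn$, $t\in(0,1)$, then for $\lambda\ge0$
\begin{multline*}
\lim_{n\to\infty}\EE_1\Big[e^{-\lambda Q_j(n)Z_j(m)}\,
I\{Z_1(m)=\dots=Z_{j-1}(m)=0\}\,\Big|\,T=n\Big]\\
=\Big(\frac{s}{1-t}\Big)^{1+1/\alpha_j}\frac1{(t+s)^{1+\gamma_1}},
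\qquad\text{where } s=\big(\lambda+(1-t)^{-1/\alpha_j}\big)^{-\alpha_j}.
\end{multline*}
\end{theorem}

Under Hypothesis A we have $j=N$, and this is Theorem 5 of \cite{VD}. We do not
compute the limit laws in the boundary case $\gamma_{j+1}=1+\gamma_j$ or on the
time scales $m=o(n)$.

As in \cite{VD}, we use a linear recursion for the local probabilities and
induction over the types. The new difficulty is that the asymptotics of the
coefficients of this recursion is not known in advance. The form of (\ref{upper})
and (\ref{lower}) was suggested by the differential inequalities of Hamilton
\cite{Ham} and of Aronson and B\'enilan \cite{AB} for parabolic equations,
although their results are not used.

\section{Preliminary arguments}

From now on Hypothesis B is assumed. The symbols $C$, $c$ and $\theta<1$ denote
positive constants which depend only on the process and may change from line to
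line. We write $a\asymp b$ if $cb\le a\le Cb$. Inequalities between vectors or
matrices are entrywise, $|\cdot|$ is the sum of the absolute values of the
entries, and sets of types used as subscripts denote blocks.

For $\bx\in[0,1]^N$ put
\begin{equation*}
\bF(\bx)=\mathbf 1-\mathbf h(\mathbf 1-\bx),\qquad \bPsi(\bx)=\bM\bx-\bF(\bx).
\end{equation*}
The Jacobi matrix $\bF'$ is continuous, nonnegative and nonincreasing, and
$\bF'(\mathbf 0)=\bM$. Hence $\bF$, $\bPsi$ and $\bPsi'$ are nonnegative and
nondecreasing. The functions $|\partial_a\partial_bF_i|$ are nonincreasing.

\begin{lemma}
\label{L_F}For $\bx\in[0,1]^N$ and $t\in[0,1]$,
\begin{gather}
\bF'(\bx)\bx\le\bF(\bx),\qquad \bPsi(\bx)\le\bPsi'(\bx)\bx\le2\bPsi(\bx),
\label{F1}\\
\bF(t\bx)\ge t\bF(\bx),\qquad \bPsi'(t\bx)\ge t\bPsi'(\bx),\qquad
\bPsi(t\bx)\ge t^2\bPsi(\bx),  \label{F2}
\end{gather}
and, if $x_a,x_b>0$,
\begin{equation}
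x_ax_b\,|\partial_a\partial_bF_i(\bx)|\le
2\min\{\Psi_i(\bx),\,m_{i,a}x_a,\,m_{i,b}x_b\}.  \label{F3}
\end{equation}
\end{lemma}

\textbf{Proof}. Mark the children of a type $i$ particle independently, a child
of type $a$ being marked with probability $x_a$. Let $Y_a$ be the number of
marked children of type $a$ and $Y=\sum_aY_a$. Then $F_i(\bx)=\PP(Y\ge1)$ and
$x_a\partial_aF_i(\bx)=\PP(Y=Y_a=1)$. Consequently,
\begin{equation}
\Psi_i(\bx)=\EE[Y-1;Y\ge2],\qquad x_a\partial_a\Psi_i(\bx)=\EE[Y_a;Y\ge2],
\label{mark}
\end{equation}
and (\ref{F1}) follows. The left-hand side of (\ref{F3}) is at most
$2\PP(Y=2,Y_a\ge1,Y_b\ge1)$, which proves (\ref{F3}). Finally, the entries of
$\bF(t\bx)$ and $\bPsi'(t\bx)$ are concave in $t$ and vanish at $t=0$. This gives
the first two inequalities in (\ref{F2}), and the third follows by integration.
The lemma is proved.

Observe that $\psi_K(x)=\bv^K\bPsi(x\bu^K)$. This function is positive for $x>0$.
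Otherwise no particle of $K$ could have two children in $K$, so $\bM_{KK}$ would
be substochastic. Being irreducible with spectral radius one, it would be
stochastic, and the process would not die out. By Lemma \ref{L_F}, $\psi_K(x)/x$
is nondecreasing, $\psi_K(x)/x^2$ is nonincreasing, and
\begin{equation}
\psi_K(x)\le x\psi_K'(x)\le2\psi_K(x).  \label{psi}
\end{equation}

Let $\bQ(n)$, $\bp(n)$, $\bar\bp(n)$ be the columns with entries $Q_i(n)$,
$p_i(n)$, $\bar p_i(n)$. Then $\bQ(n+1)=\bF(\bQ(n))$ and
$\bQ(n)\downarrow\mathbf 0$. If $Q_j(N)>0$, then a cycle of the graph of $\bM$ is
accessible from $j$, and $Q_j(n)>0$ for all $n$. The types with $Q_j(N)=0$
contribute nothing for $n>N$, and we omit them from all expressions that involve
division by $Q_j$. We have
\begin{equation}
\bQ(n+1)\ge c\,\bQ(n),\qquad n\ge N,  \label{Q1}
\end{equation}
since this is true for $n=N$ and is preserved by $\bF$ in view of (\ref{F2}).
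Next, $Q_i(n)\ge Q_i(n+s)\ge\PP_i(Z_j(s)\ge1)Q_j(n)$, so
\begin{equation}
Q_j(n)\le CQ_i(n)\quad\text{if $j$ is accessible from $i$.}  \label{Q2}
\end{equation}
Together with $\bQ(n)\le\bM^k\bQ(n-k)$ this yields
\begin{equation}
Q_i(n)\le C\theta^kQ_i(n-k),\quad 0\le k\le n,\qquad\text{if }r_i=0.  \label{Q3}
\end{equation}

Since $\bp(n)=\bQ(n-1)-\bQ(n)$, we have
\begin{equation}
\bp(n+1)=\bA_n\bp(n),\qquad \bA_n=\int_0^1\bF'\big(\bQ(n)+t\bp(n)\big)\,dt.
\label{rec}
\end{equation}
Here
\begin{equation}
\bF'(\bQ(n-1))\le\bA_n\le\bF'(\bQ(n)),\qquad \bA_n\bQ(n)\le\bQ(n+1),  \label{An}
\end{equation}
the last inequality being a consequence of (\ref{F1}). In particular,
$\bA_n\uparrow\bM$, and $\bA_n\ge(1-\varepsilon_n)\bM$ for some
$\varepsilon_n\downarrow0$. Therefore each of the sequences
$\bX=\bQ,\bp,\bar\bp$ satisfies
\begin{equation}
(1-\varepsilon_n)\bM\bX(n)\le\bX(n+1)\le\bM\bX(n).  \label{lin}
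\end{equation}

When a class $K$ is fixed, $D$ denotes the set of types outside $K$ that are
accessible from $K$. If $K$ is critical, we drop the index $K$ from
$\bu,\bv,\psi$, identify $\bu,\bv$ with their restrictions to $K$ where
convenient, and write
\begin{equation*}
x_n=x_K(n),\qquad y_n=y_K(n)=\bv\bp(n)=x_{n-1}-x_n.
\end{equation*}
By the Perron--Frobenius theorem, the eigenvalues of $\bM_{KK}$ of modulus one
are simple and are $d$-th roots of unity. Hence
\begin{equation}
\big|(\bI-\bM_{KK}^d)\bM_{KK}^s\big|\le C\theta^s,\qquad s\ge0.  \label{PF}
\end{equation}

\begin{lemma}
\label{L_dir}If $K$ is critical, then $y_n>0$ for large $n$, $x_{n+1}\sim x_n$,
$y_{n+1}\sim y_n$, and $Q_j(n)\sim u_jx_n$, $\bar p_j(n)\sim u_jy_n$ for $j\in K$.
\end{lemma}

\textbf{Proof}. By (\ref{lin}),
$\bQ_K(n)\ge\bQ_K(n+1)\ge(1-\varepsilon_n)\bM_{KK}\bQ_K(n)$. Thus
$x_{n+1}\sim x_n$, and any limit point $\bz$ of $\bQ_K(n)/x_n$ satisfies
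$\bz\ge\bM_{KK}\bz$ and $\bv\bz=1$. Multiplication by $\bv$ shows that the
inequality is an equality, so $\bz=\bu$.

Similarly, $y_{n+1}\ge(1-\varepsilon_n)y_n$. Since $0<x_n\to0$, we have $y_n>0$
for infinitely many $n$, and hence for all large $n$. Let $E=K\cup D$. Each type
of $E$ is accessible from $K$ in at most $N$ steps, so (\ref{lin}) gives
\begin{equation*}
|\bp_E(n)|\le C|\bp_E(n-N)|\le Cy_n
\end{equation*}
for large $n$. In particular, $y_{n+1}\asymp y_n$. Therefore every subsequence
has a further subsequence along which $\bp_E(n+l)/y_n\to\bz(l)\ge\mathbf 0$ for
all $l\in\mathbb Z$. The limit satisfies $\bz(l+1)=\bM_{EE}\bz(l)$ and
$\bv\bz_K(0)=1$.

The nonnegative sequence $\bv\bz_K(l)$ has the nonnegative increments
$\bv\bM_{KD}\bz_D(l)$, which must tend to zero as $l\to-\infty$. Every type of
$D$ is accessible from a type $a\in D$ with $(\bv\bM)_a>0$. Hence
$\bz_D(l)\to\mathbf 0$ as $l\to-\infty$. Now $\bz_D(l+1)=\bM_{DD}\bz_D(l)$, and
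the eigenvalues of $\bM_{DD}$ have modulus at most one. In a complex basis in
which $\bM_{DD}$ is upper triangular, the modulus of the last coordinate of
$\bz_D(l)$ is nonincreasing in $l$, so this coordinate is identically zero. The
same argument applies successively to the other coordinates. Thus
$\bz_D\equiv\mathbf 0$.

It follows that $\bz_K(l+1)=\bM_{KK}\bz_K(l)$ and $\bv\bz_K(l)=1$ for all $l$,
which proves $y_{n+1}\sim y_n$. Moreover,
$\bz_K(0)-\bz_K(d)=(\bI-\bM_{KK}^d)\bM_{KK}^s\bz_K(-s)$ for every $s$, so
$\bz_K(d)=\bz_K(0)$ by (\ref{PF}). The vector $d^{-1}\sum_{l=0}^{d-1}\bz_K(l)$
is therefore invariant under $\bM_{KK}$ and equals $\bu$. The lemma is proved.

\begin{lemma}
\label{L_sub}If $r_i\ge1$, then $Q_i(n)\sim\sum_Kw_i^Kx_K(n)$ and
$\bar p_i(n)\sim\sum_Kw_i^Ky_K(n)$.
\end{lemma}

\textbf{Proof}. Only $i\in S$ has to be considered. Let $\bX=\bQ$ or
$\bar\bp$. Iterating (\ref{lin}), we get
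\begin{equation*}
\bX_S(n)\le\bM_{SS}^{n-1}\bX_S(1)+\sum_{s=0}^{n-2}\sum_K\bM_{SS}^s\bM_{SK}\bX_K(n-1-s),
\end{equation*}
where $K$ runs over the critical classes and $|\bM_{SS}^s|\le C\theta^s$. For
$j\notin S$ we have $X_j(n+1)\sim X_j(n)$ by Lemma \ref{L_dir}. Hence
$\theta^n=o(X_j(n))$, and $X_j(n-s)\le C\theta^{-s/2}X_j(n)$ for large $n$ and
$0\le s<n$. Dominated convergence and Lemma \ref{L_dir} give the required upper
bound. For the lower bound, iterate the left inequality in (\ref{lin}) a fixed
number of times, let $n\to\infty$, and then let this number grow. The lemma is
proved.

For a critical class $K$ put
\begin{equation*}
\sigma_n=\bv\bPsi(\bQ(n)),\qquad g_n=\bv\bM_{KD}\bQ_D(n).
\end{equation*}
Multiplying $\bQ(n+1)=\bM\bQ(n)-\bPsi(\bQ(n))$ by $\bv$, we obtain
\begin{equation}
\sigma_n=y_{n+1}+g_n.  \label{bal}
\end{equation}

\begin{lemma}
\label{L_bal}If $K$ is critical, then $\sigma_n\sim\psi(x_n)$ and
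$\bv(\bM-\bA_n)\bu\sim\psi'(x_n)$. In particular,
\begin{equation}
|(\bM-\bA_n)_{KK}|\asymp\sigma_n/x_n.  \label{gap}
\end{equation}
\end{lemma}

\textbf{Proof}. Write $\bQ=\bQ(n)$, and let $\bQ^\circ$ be obtained from $\bQ$ by
replacing the coordinates outside $K$ by zeros. By Lemma \ref{L_dir},
monotonicity and (\ref{F2}),
\begin{equation*}
\bv\bPsi(\bQ^\circ)\sim\psi(x_n),\qquad
\bv\bPsi'(\bQ^\circ)\bQ^\circ\sim x_n\psi'(x_n).
\end{equation*}
Put $\omega_n=\bv\bPsi'(\bQ)(\bQ-\bQ^\circ)$. Since
$\bPsi'(\bQ)\le\bM-\bA_n\le\varepsilon_n\bM$, we have
$\omega_n\le\varepsilon_ng_n\le\varepsilon_n\sigma_n$. Monotonicity of $\bPsi'$
gives $0\le\sigma_n-\bv\bPsi(\bQ^\circ)\le\omega_n$. Thus
$\sigma_n\sim\psi(x_n)$.

Now apply (\ref{mark}) with $\bx=\bQ$, and let $Y'=\sum_{a\in K}Y_a$ and
$Y''=Y-Y'$. The $i$-th coordinate of
$(\bPsi'(\bQ)-\bPsi'(\bQ^\circ))\bQ^\circ$ equals
\begin{equation*}
\EE[Y';Y\ge2]-\EE[Y';Y'\ge2]=\PP(Y'=1,Y''\ge1)\le\EE[Y'';Y\ge2].
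\end{equation*}
Hence $0\le\bv(\bPsi'(\bQ)-\bPsi'(\bQ^\circ))\bQ^\circ\le\omega_n$, and
$\omega_n=o(x_n\psi'(x_n))$ by (\ref{psi}). Therefore
$\bv\bPsi'(\bQ(n))\bu\sim\psi'(x_n)$. It remains to note that
$\bPsi'(\bQ(n))\le\bM-\bA_n\le\bPsi'(\bQ(n-1))$ and, by (\ref{F2}),
$\psi'(x_{n-1})\sim\psi'(x_n)$. Relation (\ref{gap}) follows from (\ref{psi}).
The lemma is proved.

\section{Proof of Theorems \protect\ref{T_main} and \protect\ref{T_est}}

\subsection{The upper estimates}

Put $\bp^{(1)}(n)=\bp(n)$ and $\bp^{(2)}(n)=\bp(n)-\bp(n+d)$. For $\nu=1,2$ let
\begin{equation*}
\phi_\nu(s,t)=t\big(2+\log(s/t)\big)^\nu,\qquad 0<t\le s.
\end{equation*}
These functions are homogeneous of degree one and nondecreasing in both
arguments. We prove (\ref{upper}), for all types with $Q_i(N)>0$, in the form
\begin{equation}
|p_i^{(\nu)}(n)|\le Ck^{-\nu}\phi_\nu\big(Q_i(n-k),Q_i(n)\big),\qquad
1\le k\le n,\quad \nu=1,2.  \label{E}
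\end{equation}
By (\ref{Q1}), $|p_i^{(\nu)}(n)|\le Q_i(n-1)\le CQ_i(n)$. Thus (\ref{E}) is
trivial when $\mu_i$ is bounded away from zero. By (\ref{Q3}) this settles the
types of rank zero.

We proceed by induction over the classes. Fix a class $K$ with $r_K\ge1$ and
assume (\ref{E}) for the types of $D$. If $K$ is noncritical, define
$x_n=\sigma_n=|\bQ_K(n)|$. In both cases $x_{n+1}\sim x_n$ and, for $i\in K$,
$j\in D$ and $0\le m\le n$,
\begin{equation}
\begin{gathered}
Q_i(n)\asymp x_n,\qquad \sigma_n\le Cx_n,\qquad
1\le\sigma_m/\sigma_n\le C(x_m/x_n)^2,\\
Q_j(n)\le C\sigma_n,\qquad \Psi_i(\bQ(n))\le C\sigma_n.
\end{gathered}
\label{sig}
\end{equation}
For noncritical $K$ this follows from (\ref{Q2}). For critical $K$ we also use
Lemma \ref{L_bal}, the monotonicity of $\psi(x)/x^2$, and the inequalities
$Q_j(n)\le Cg_n\le C\sigma_n$, which follow from (\ref{Q2}) and (\ref{bal}).

Fix $n$ and $k$, and put
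\begin{equation*}
\mu=k^{-1}\big(2+\log(x_{n-k}/x_n)\big),\qquad J=\{l\in\mathbb Z:n-k/2\le l\le n\}.
\end{equation*}
Then $\mu\asymp\mu_i$ for $i\in K$, and we have to show that
$|\bp_K^{(\nu)}(n)|\le C\mu^\nu x_n$. We may assume that $\mu$ is smaller than a
suitable constant. Since $\mu\ge2/k$, the number $k$ and all $l\in J$ are then
large.

If (\ref{E}) is known for a type $j$, we can apply it to the time interval
$[n-k,l+s]$, where $l\in J$ and $s\ge0$. This gives
\begin{equation}
|p_j^{(\nu)}(l+s)|\le Ck^{-\nu}\phi_\nu\big(Q_j(n-k),Q_j(l)\big).  \label{ind1}
\end{equation}
For $j\in D$ and $l\in J$, (\ref{sig}) yields in addition
\begin{equation}
k^{-\nu}\phi_\nu\big(Q_j(n-k),Q_j(l)\big)\le
Ck^{-\nu}\phi_\nu(\sigma_{n-k},\sigma_l)\le C\mu^\nu\sigma_l.  \label{ind2}
\end{equation}

\emph{Step 1: $\nu=1$, $K$ noncritical.} Let $t=\lfloor k/2\rfloor$ and
$|\bM_{KK}^s|\le C\theta^s$. Iterating (\ref{lin}) and using (\ref{ind1}),
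(\ref{ind2}) and $x_{n-s}\le C\theta^{-s/2}x_n$, we get
\begin{equation*}
|\bp_K(n)|\le C\theta^tx_{n-t}+C\mu\sum_{s=1}^t\theta^sx_{n-s}
\le C(\theta^{t/2}+\mu)x_n\le C\mu x_n.
\end{equation*}

\emph{Step 2: $\nu=1$, $K$ critical.} Put $\xi_j(l)=p_j(l)/Q_j(l)$ and
$\Xi(l)=\max_{i\in K}\xi_i(l)$. For $i\in K$ and $l\in J$, (\ref{rec}) gives
\begin{equation*}
\xi_i(l+N)=\sum_{j\in K\cup D}\pi_{i,j}\,\xi_j(l),\qquad
\pi_{i,j}=\frac{(\bA_{l+N-1}\cdots\bA_l)_{i,j}\,Q_j(l)}{Q_i(l+N)}.
\end{equation*}
By (\ref{An}), $\sum_j\pi_{i,j}\le1$. Also $\pi_{i,j}\le CQ_j(l)/x_l$. We claim
that
\begin{equation}
\pi_i:=\sum_{j\in D}\pi_{i,j}\ge c\,g_l/x_l.  \label{exit}
\end{equation}
Indeed, for $j\in D$ choose $s\le N$ with $(\bM^s)_{i,j}>0$. No path leaves $D$,
so
\begin{equation*}
\sum_{a\in D}(\bM^N)_{i,a}Q_a(l)\ge(\bM^s)_{i,j}\big(\bM^{N-s}\bQ(l)\big)_j
\ge cQ_j(l+N-s)\ge cQ_j(l).
\end{equation*}
Since $\bA_l\ge\bM/2$, this proves (\ref{exit}).

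For $j\in D$, (\ref{ind1}), (\ref{sig}) and the inequality $\log z\le z$ give
\begin{equation*}
\xi_j(l)\le\frac Ck\Big(2+\log\frac{C\sigma_{n-k}}{\sigma_l}
+\log\frac{\sigma_l}{Q_j(l)}\Big)\le C\mu+\frac Ck\,\frac{\sigma_l}{Q_j(l)}.
\end{equation*}
By (\ref{bal}), Lemma \ref{L_dir} and (\ref{exit}) we have
$\sigma_l/x_l\le C\Xi(l)+C\pi_i$. Since $1/k\le\mu$, we conclude that, for some
constant $C_1$,
\begin{equation*}
\xi_i(l+N)\le(1-\pi_i)\Xi(l)+C\mu\pi_i+\frac Ck\,\frac{\sigma_l}{x_l}
\le(1-\pi_i)\Xi(l)+\pi_iC_1\mu+\frac{C_1}k\,\Xi(l).
\end{equation*}
Therefore
\begin{equation}
\max\{\Xi(l+N),C_1\mu\}\le(1+C_1/k)\max\{\Xi(l),C_1\mu\},\qquad l\in J.
\label{maxpr}
\end{equation}
On the other hand, $\xi_i(l)$ is bounded, so
$\xi_i(l)\le C\log(1+\xi_i(l))=C\log(Q_i(l-1)/Q_i(l))$. Summing over $l\in J$ and
$i\in K$, we find that $\sum_{l\in J}\Xi(l)\le Ck\mu$. Hence $\Xi(l)\le C\mu$ for
some $l\in J$ congruent to $n$ modulo $N$. Starting from this $l$ and applying
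(\ref{maxpr}) at most $k$ times, we obtain $\Xi(n)\le C\mu$, as required.

\emph{Step 3: $\nu=2$.} Now (\ref{ind1}) with $\nu=1$ is available for $j\in K$
as well. In particular, $|\bp_K(l)|\le C\mu x_l$ and $x_{l-1}/x_l\le1+C\mu$ for
$l\in J$. Put
\begin{equation*}
t=\lfloor1/(2\mu)\rfloor,\qquad J'=\{n-2t,\dots,n\}\subset J,\qquad
\lambda=\sigma_n/x_n.
\end{equation*}
For $l\in J'$ we have $x_l\asymp x_n$ and, by (\ref{sig}),
$\sigma_l\asymp\lambda x_n$. It follows from (\ref{rec}) that
\begin{equation}
\bp^{(2)}(l+1)=\bA_l\bp^{(2)}(l)-(\bA_{l+d}-\bA_l)\bp(l+d).  \label{rec2}
\end{equation}

To estimate the last term, let $l\in J'$ and set
$\tau_a=(Q_a(l-1)-Q_a(l+d))/Q_a(l+d)$ for $a\in K\cup D$. By (\ref{ind1}) and
(\ref{Q1}),
\begin{equation*}
\tau_a\le Ck^{-1}\big(2+\log(Q_a(n-k)/Q_a(l))\big).
\end{equation*}
Thus $\tau_a\le C\mu$ for $a\in K$, while $Q_a(l)\tau_a^2\le C\mu^2\sigma_l$ for
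$a\in D$ by (\ref{ind2}). According to (\ref{An}),
$\mathbf 0\le\bA_{l+d}-\bA_l\le\bF'(\bQ(l+d))-\bF'(\bQ(l-1))$. Hence, by
(\ref{F3}) and (\ref{sig}), for $i\in K$,
\begin{align*}
\big((\bA_{l+d}-\bA_l)\bp(l+d)\big)_i
&\le\sum_{a,b}\big|\partial_a\partial_bF_i(\bQ(l+d))\big|\,Q_a(l+d)Q_b(l+d)\,\tau_a\tau_b\\
&\le C\sum_{a,b}\min\{\sigma_l,Q_a(l),Q_b(l)\}\,(\tau_a^2+\tau_b^2)\le C\mu^2\sigma_l,
\end{align*}
where $a,b$ run over $K\cup D$. Also $|\bp_D^{(2)}(l)|\le C\mu^2\sigma_l$ by
(\ref{ind1}) and (\ref{ind2}). So (\ref{rec2}) becomes
\begin{equation}
\bp_K^{(2)}(l+1)=(\bA_l)_{KK}\,\bp_K^{(2)}(l)+O(\lambda\mu^2x_n),\qquad l\in J'.
\label{rec3}
\end{equation}

We need two more estimates:
\begin{equation}
\big|((\bA_n)_{KK})^s\big|\le Ce^{-c\lambda s}\quad(s\ge0),\qquad
|\bp_K^{(2)}(n-t)|\le C(\lambda+\theta^t)\mu x_n.  \label{two}
\end{equation}
If $K$ is noncritical, then $\lambda=1$ and both are immediate. Let $K$ be
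critical. Denote by $\rho_n$ the Perron root of $(\bA_n)_{KK}$ and by $\bu_n$ its
right Perron vector, normalized by $\bv\bu_n=1$. Then $\bu_n\to\bu>\mathbf 0$, so
$|((\bA_n)_{KK})^s|\le C\rho_n^s$. By (\ref{gap}),
\begin{equation*}
1-\rho_n=\bv(\bM-\bA_n)_{KK}\bu_n\ge c\lambda,
\end{equation*}
which proves the first estimate. Further, (\ref{rec}), (\ref{gap}), (\ref{ind1})
and (\ref{ind2}) give
\begin{equation*}
\bp_K(l+1)=\bM_{KK}\bp_K(l)+O(\lambda\mu x_n),\qquad l\in J'.
\end{equation*}
Since $t\ge d$, this implies
$\bp_K^{(2)}(n-t)=(\bI-\bM_{KK}^d)\bp_K(n-t)+O(\lambda\mu x_n)$. Iterating the
same relation from $n-2t$ to $n-t$ and applying (\ref{PF}) to each term, we
obtain the second estimate in (\ref{two}).

Finally, iterate (\ref{rec3}) from $n-t$ to $n$. As
$\mathbf 0\le\bA_l\le\bA_n$ for $l\le n$, (\ref{two}) yields
\begin{equation*}
|\bp_K^{(2)}(n)|\le Ce^{-c\lambda t}(\lambda+\theta^t)\mu x_n
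+C\mu^2x_n\sum_{s\ge0}\lambda e^{-c\lambda s}\le C\mu^2x_n,
\end{equation*}
because $\lambda\le C$ and $\lambda e^{-c\lambda t}+\theta^t\le C/t\le C\mu$.
This completes the induction and proves (\ref{upper}).

\subsection{The lower estimate}

Fix a critical class $K$ and put $\bar y_n=\bv\bar\bp(n)\sim y_n$,
\begin{gather*}
\hat x_n=\sum_L\kappa_{K,L}x_L(n),\qquad \hat y_n=\sum_L\kappa_{K,L}y_L(n),\qquad
a_n=\frac{x_n\psi'(x_n)}{\psi(x_n)}-1\in[0,1],\\
z_n=z_K(n)=\frac{n\bar y_n}{x_n},\qquad \hat z_n=\frac{n\hat y_n}{\hat x_n},\qquad
G_n=\frac{n\hat x_n}{x_n}.
\end{gather*}
If $r_K=1$, then $\hat x_n=\hat y_n=0$. In this case we set $\hat z_n=\infty$ and
omit all terms containing $G_n$.

\begin{lemma}
\label{L_ric}As $n\to\infty$,
\begin{equation}
n\log\frac{z_{n+1}}{z_n}=1+o(1)-(a_n+o(1))z_n
+G_n\Big[(1+o(1))\frac{\hat z_n}{z_n}-1-a_n+o(1)\Big].  \label{ric}
\end{equation}
If $\limsup a_n\le\alpha$ and $\liminf\hat z_n\ge\beta$, then
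$\liminf z_n\ge\min\{1/\alpha,\beta/(1+\alpha)\}$.
\end{lemma}

\textbf{Proof}. By Lemma \ref{L_sub} and (\ref{Q3}),
\begin{equation*}
g_n=(1+o(1))\hat x_n+O(\theta^n),\qquad
\bv\bM_{KD}\bar\bp_D(n)=(1+o(1))\hat y_n+O(\theta^n).
\end{equation*}
Here $\theta^n=o(\bar y_n/n)$, because $\bar y_{n+1}\sim\bar y_n$. Hence
(\ref{bal}) and Lemma \ref{L_bal} give
\begin{equation}
\psi(x_n)\sim\bar y_n+\hat x_n,  \label{bal2}
\end{equation}
so that $n\psi'(x_n)=(1+a_n+o(1))(z_n+G_n)$. By (\ref{rec}),
$\bA_n\bar\bp(n)\le\bar\bp(n+1)\le\bA_{n+d}\bar\bp(n)$. Multiplying by $\bv$ and
using Lemmas \ref{L_dir} and \ref{L_bal}, we obtain
\begin{equation*}
\frac{\bar y_{n+1}}{\bar y_n}-1=-(1+o(1))\psi'(x_n)
+(1+o(1))\frac{\hat y_n}{\bar y_n}+o\Big(\frac1n\Big).
\end{equation*}
The left-hand side tends to zero and may therefore be replaced by
$\log(\bar y_{n+1}/\bar y_n)$. Since $n\hat y_n/\bar y_n=G_n\hat z_n/z_n$ and
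\begin{equation}
n\log(x_n/x_{n+1})\sim z_n,  \label{logx}
\end{equation}
we arrive at (\ref{ric}).

Let $0<\zeta<\min\{1/\alpha,\beta/(1+\alpha)\}$. For all large $n$ with
$z_n\le\zeta$, the square bracket in (\ref{ric}) is positive, and so
$\log(z_{n+1}/z_n)\ge(1-\alpha\zeta)/(2n)$. Thus $z_n$ increases while it is
below $\zeta$, and it cannot stay there forever because the harmonic series
diverges. Since $z_{n+1}\sim z_n$, it follows that $\liminf z_n\ge\zeta$. The
lemma is proved.

We now show by induction on the rank that $\liminf z_K(n)\ge2^{1-r_K}$. For
$r_K=1$ apply Lemma \ref{L_ric} with $\alpha=1$ and $\beta=\infty$. For
$r_K\ge2$, $\hat z_n$ is a weighted mean of the ratios
$ny_L(n)/x_L(n)\sim z_L(n)$ with $r_L<r_K$, so we can take $\alpha=1$ and
$\beta=2^{2-r_K}$. By Lemma \ref{L_sub}, $n\bar p_i(n)/Q_i(n)$ is equivalent to a
weighted mean of the $z_K(n)$ with $r_K\le r_i$. This gives (\ref{lower}).
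Theorem \ref{T_est} is proved.

\subsection{Proof of Theorem \protect\ref{T_main} and two examples}
\label{S_ex}

We omit the index $i$. Let $Q$ vary regularly with index $-\gamma$. Then $r\ge1$
by (\ref{Q3}), and (\ref{upper}) with $k=\lfloor n/2\rfloor$ gives
\begin{equation}
|\bar p(n+1)-\bar p(n)|=d^{-1}|p(n+d)-p(n)|\le CQ(n)/n^2.  \label{lip}
\end{equation}
The rest is a standard Tauberian argument (compare \cite[Section 1.7]{BGT}). Fix
$\varepsilon>0$ and let $l=\lfloor\varepsilon n\rfloor$. By (\ref{lip}),
\begin{align*}
l\,\bar p(n)+O(\varepsilon^2Q(n))=\sum_{s=0}^{l-1}\bar p(n+s)
&=\frac1d\sum_{s=0}^{d-1}\big(Q(n+s-1)-Q(n+l+s-1)\big)\\
&=Q(n)\big(1-(1+\varepsilon)^{-\gamma}+o(1)\big).
\end{align*}
Dividing by $\varepsilon Q(n)$ and letting $n\to\infty$ and then
$\varepsilon\downarrow0$, we obtain (\ref{loc}). The last assertions of the
theorem follow from (\ref{lower}) and (\ref{lip}).

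Conversely, assume (\ref{loc}). Since $d\,\bar p(n)=Q(n-1)-Q(n+d-1)$, we have
$Q(n-1)\sim Q(n)$. The geometric mean $R(n)$ of $Q(n),\dots,Q(n+d-1)$ is thus
equivalent to $Q(n)$ and satisfies $\log(R(n-1)/R(n))=(\gamma+o(1))/n$. Summation
shows that it varies regularly with index $-\gamma$. Theorem \ref{T_main} is
proved.

\textbf{Example 1} (infinite means). Let a type 2 particle have one child of type
2 or no children, each with probability $1/2$. Let a type 1 particle have $2^V$
children, all of type 2, where $V=X^2$, $X$ is integer valued and
$\PP(X>k)=1/(k+1)$, $k\ge0$. Then $\PP_1(T\le n+1\,|\,V)=(1-2^{-n})^{2^V}$, so
$\PP_1(|T-V|\ge s)\le C2^{-s}$. Consequently $Q_1(n)\sim\PP(V>n)\sim n^{-1/2}$.
However, $k^2+k$ is at distance at least $k$ from every square, and so
$p_1(k^2+k)\le C2^{-k}$. Thus (\ref{loc}) fails.

\textbf{Example 2} (periodicity). Let a type 1 particle have exactly one child,
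of type 2, and let a type 2 particle have zero or two children of type 1 with
equal probabilities. Then $Q_1(n)\sim4/n$, while $p_1(n)=0$ for odd $n$.

\section{Proof of Theorem \protect\ref{T_reg}}

(a) We prove by induction on the rank that $z_K(n)\to\gamma_K$. By (\ref{logx}),
this relation implies that $x_K(n)$ and $ny_K(n)$ are both of the form
$n^{-\gamma_K+o(1)}$ if $\gamma_K<\infty$, and that both decay faster than any
power if $\gamma_K=\infty$. Consequently, if it is known for a nonempty set of
classes $L$, then for any positive weights $e_L$
\begin{equation}
\frac{n\sum_Le_Ly_L(n)}{\sum_Le_Lx_L(n)}\to\min_L\gamma_L.  \label{mean}
\end{equation}

Fix $K$ and write $\alpha,\beta,\gamma$ for $\alpha_K,\beta_K,\gamma_K$. By the
induction hypothesis and (\ref{mean}), $\hat z_n\to\beta$. Since $\psi'$ is
monotone, the monotone density theorem \cite[Section 1.7.3]{BGT} gives
$x\psi'(x)/\psi(x)\to1+\alpha$ as $x\downarrow0$, that is, $a_n\to\alpha$. Lemma
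\ref{L_ric} yields $\liminf z_n\ge\gamma$.

Let now $\gamma<\zeta<\infty$. By the argument at the end of the proof of Lemma
\ref{L_ric}, the inequality $\limsup z_n\le\zeta$ will follow if the right-hand
side of (\ref{ric}) is less than a negative constant for all large $n$ with
$z_n\ge\zeta$. We check this in three cases.

\emph{Case 1: $\gamma=1/\alpha<\beta/(1+\alpha)$.} For $0<\alpha'<\alpha$ and
large $n$ we have $x_n-x_{n+1}\le\sigma_n\le x_n^{1+\alpha'}$, so the differences
$x_{n+1}^{-\alpha'}-x_n^{-\alpha'}$ are bounded. Hence
$x_n\ge n^{-1/\alpha-o(1)}$. Choose $\beta'$ with $1+1/\alpha<\beta'<\beta$. Then
$\hat y_n=O(n^{-1-\beta'})$, and $G_n\hat z_n=n^2\hat y_n/x_n\to0$. The
right-hand side of (\ref{ric}) is therefore at most $1-\alpha\zeta+o(1)$.

\emph{Case 2: $\gamma=1/\alpha=\beta/(1+\alpha)$.} The square bracket in
(\ref{ric}) is at most $\beta/\zeta-1-\alpha+o(1)<0$, and we get the same bound.

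\emph{Case 3: $\gamma=\beta/(1+\alpha)<1/\alpha$.} The square bracket is again
less than a negative constant. We have $\hat x_n=n^{-\beta+o(1)}$. Also
$x_n\le n^{-\gamma+o(1)}$, by (\ref{logx}) and the lower bound already proved.
Thus $G_n\ge n^{1-\alpha\gamma-o(1)}$, where $1-\alpha\gamma>0$. On the other
hand, $x_n\ge c\hat x_n$ by (\ref{Q2}), so (\ref{upper}) with $k=n$ gives
$z_n=O(\log n)$. Hence the right-hand side of (\ref{ric}) tends to $-\infty$
along the values of $n$ under consideration.

This proves $z_K(n)\to\gamma_K$. The assertions about a type $i$ follow from
Lemma \ref{L_sub} and (\ref{mean}), and (\ref{equation}) follows from
(\ref{bal2}).

To see that (\ref{equation}) determines $x_n$, write it as $f_n(x_n)\to1$, where
\begin{equation*}
f_n(x)=\frac{\gamma x}{n\psi(x)}+\frac{\hat x_n}{\psi(x)}
\end{equation*}
is nonincreasing in $x$. Replacing $x_n$ by $tx_n$ multiplies the two terms by
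$t^{-\alpha}+o(1)$ and $t^{-1-\alpha}+o(1)$. If $\alpha=0$, we are in Case 3, so
$G_n\to\infty$ and the first term tends to zero. Thus $\limsup f_n(tx_n)<1$ for
$t>1$ and $\liminf f_n(tx_n)>1$ for $t<1$. Every sequence $x_n'$ with
$f_n(x_n')\to1$ is therefore equivalent to $x_n$.

(b) By Theorem \ref{T_main} and Lemma \ref{L_dir}, each $x_K(n)$ varies regularly
with some index $-\gamma_K<0$, and $y_K(n)\sim\gamma_Kx_K(n)/n$. By (\ref{bal2}),
the sequence $\psi_K(x_K(n))$ varies regularly. The function
$n(x)=\min\{n:x_K(n)\le x\}$ varies regularly as $x\downarrow0$, and
$x_K(n(x))\sim x$. By (\ref{F2}), $\psi_K(x)\sim\psi_K(x_K(n(x)))$, so $\psi_K$
varies regularly. Its index lies in $[1,2]$ by (\ref{psi}). If $r_K=1$, then part
(a) gives $1/\alpha_K=\gamma_K<\infty$. Theorem \ref{T_reg} is proved.

\textbf{Proof of Corollary \ref{C_var}}. We first show by induction that
$n^\gamma x_K(n)\to c_K$ with $\gamma=2^{1-r_K}$. If $r_K=1$, then
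$x_n-x_{n+1}\sim\psi(x_n)$ by (\ref{bal2}). Hence $1/x_{n+1}-1/x_n\to b_K$ and
$nx_n\to1/b_K$. If $r_K\ge2$, then $\gamma\le1/2$. By (\ref{lower}) and
(\ref{logx}), $x_n\le n^{-\gamma+o(1)}$. Since $\phi_1(s,t)\le2s$, (\ref{E})
gives
\begin{equation}
\bar p_i(n)\le CQ_i(\lfloor n/2\rfloor)/n,  \label{half}
\end{equation}
and so $\bar y_n=o(n^{-2\gamma})$. By (\ref{bal2}) and the induction hypothesis,
\begin{equation*}
(n^\gamma x_n)^2\,\frac{\psi(x_n)}{x_n^2}\to\sum_{L:\,r_L=r_K-1}\kappa_{K,L}\,c_L,
\end{equation*}
whence $n^\gamma x_n\to c_K$.

Now let $\gamma=2^{1-r_i}$. By Lemma \ref{L_sub},
$n^\gamma Q_i(n)\to\sum_{K:\,r_K=r_i}w_i^Kc_K$. It remains to apply Theorem
\ref{T_main} if this limit is positive, and (\ref{half}) if it is zero. The
corollary is proved.

\section{Proof of the conditional limit theorems}

\textbf{Proof of Theorem \ref{T_tv}}. Let $k=n-m$ and
$H(\mathbf s)=\prod_js_j^{Z_j(m)}$. By the branching property,
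\begin{equation*}
\PP_i(T=n\,|\,\mathcal F_m)=H(\mathbf 1-\bQ(k))-H(\mathbf 1-\bQ(k-1))
=\mathbf a_k\bp(k),
\end{equation*}
where the row $\mathbf a_k$ is the mean value of the gradient of $H$ on the
segment joining the two arguments. This gradient is nondecreasing, so
$\mathbf 0\le\mathbf a_k\le\mathbf a_{k+1}\le\bZ(m)$. If $r_j\ge1$, then
$p_j(k+1)\ge(1-C/k)p_j(k)$ by Theorem \ref{T_main}. If $r_j=0$, then
$p_j(k)\le C\theta^k$. Hence
\begin{equation*}
\PP_i(T=n+1\,|\,\mathcal F_m)\ge(1-C/k)\,\PP_i(T=n\,|\,\mathcal F_m)
-C\theta^k|\bZ(m)|.
\end{equation*}
Integrate over $B\in\mathcal F_m$ and divide by $p_i(n+1)$. We have
$\EE_i|\bZ(m)|\le Cn^N$ and $n^{-C}\le p_i(n+1)\le(1+C/n)p_i(n)$ for large $n$.
Therefore, if $k\ge C_2\log n$ with $C_2$ large enough,
\begin{equation*}
\PP_i(B\,|\,T=n+1)\ge\PP_i(B\,|\,T=n)-C/k.
\end{equation*}
The same inequality for the complement of $B$ proves the theorem for $n'=n+1$.
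The general case follows by summation, since $n-C_2\log n$ is eventually
increasing. Theorem \ref{T_tv} is proved.

\textbf{Proof of Theorem \ref{T_cond}}. Under (\ref{chain}) we have
$\gamma_N=1/\alpha_N$,
$\gamma_l=\min\{1/\alpha_l,\gamma_{l+1}/(1+\alpha_l)\}$ and
$\gamma_1<\dots<\gamma_N<\infty$. Denote by $Q_l^{[b]}(n)$, $l\le b$, the
survival probabilities of the branching process $(Z_1,\dots,Z_b)$, and put
$Q_1^{[0]}=0$. Theorem \ref{T_reg} applies to these processes too.

For $b=j$ the exponents $\gamma_1,\dots,\gamma_j$ are unchanged. In
(\ref{equation}) for the type $j$ the sum is negligible, since it is empty or
$\gamma_{j+1}>1+\gamma_j$. For a type $l<j$ the sum is equivalent to its term
with $L=l+1$. Hence, successively, $Q_l^{[j]}(n)\sim Q_l(n)$ for
$l=j,j-1,\dots,1$. For $b=j-1$ all the exponents become strictly larger, because
$\gamma_l=\gamma_{l+1}/(1+\alpha_l)<1/\alpha_l$ for $l<j$. Thus
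\begin{equation}
Q_1^{[j-1]}(m)=o(Q_1(n)).  \label{early}
\end{equation}

Write $\alpha=\alpha_j$ and $W=e^{-\lambda Q_j(n)Z_j(m)}$, and replace noninteger
times by their integer parts. For $a\ge1$ put
\begin{equation*}
s(a)=\big(\lambda+(a-t)^{-1/\alpha}\big)^{-\alpha}\le a-t.
\end{equation*}
If $\bF^{(m)}$ is the $m$-th iterate of $\bF$, then
$1-\EE_1[W;T\le an]=F_1^{(m)}(\bx)$, where $x_l=Q_l(an-m)$ for $l\ne j$ and
\begin{equation*}
x_j=1-e^{-\lambda Q_j(n)}\big(1-Q_j(an-m)\big)\sim s(a)^{-1/\alpha}Q_j(n).
\end{equation*}
Let $0<s'<s(a)<s''$. For large $n$ we have $\bx\le\bQ(s'n)$ and
$x_j\ge Q_j^{[j]}(s''n)$. Consequently,
\begin{equation*}
Q_1^{[j]}(m+s''n)-Q_1^{[j-1]}(m)\le1-\EE_1(1-x_j)^{Z_j(m)}
\le F_1^{(m)}(\bx)\le Q_1(m+s'n).
\end{equation*}
It follows that $F_1^{(m)}(\bx)\sim(t+s(a))^{-\gamma_1}Q_1(n)$. Hence, for $a>1$,
\begin{equation}
\lim_{n\to\infty}\EE_1[W\,|\,n<T\le an]
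=\frac{(t+s(1))^{-\gamma_1}-(t+s(a))^{-\gamma_1}}{1-a^{-\gamma_1}}.
\label{window}
\end{equation}
By (\ref{early}), this limit does not change if $W$ is multiplied by
$I\{Z_1(m)=\dots=Z_{j-1}(m)=0\}$. By Theorem \ref{T_tv}, replacing the condition
$n<T\le an$ by $T=n$ changes the expectation by at most $C(a-1)/(1-t)$ for large
$n$. As $a\downarrow1$, the right-hand side of (\ref{window}) tends to
\begin{equation*}
\frac1{(t+s(1))^{1+\gamma_1}}\,\frac{ds}{da}\Big|_{a=1}
=\Big(\frac{s(1)}{1-t}\Big)^{1+1/\alpha}\frac1{(t+s(1))^{1+\gamma_1}}.
\end{equation*}
Theorem \ref{T_cond} is proved.

\end{document}
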